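\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{observation}[equation]{Observation}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\trans}[1]{{#1}^{\intercal}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\commRO}[1]{\mathrm{commRO}(#1)}
\newcommand{\DPD}[1]{\dim \partial^{<\infty}(#1)}

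\title{Commutative ROABPs from Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bhargava and Tengse (2024) showed that a homogeneous polynomial whose partial derivatives span a space of dimension $w$ has a \emph{commutative read-once oblivious ABP} of width $w$.
Their proof passes to the quotient by the apolar ideal, and relies on a structure theorem for such quotients.

We prove this theorem in a few lines, from the definitions.
The coefficient matrices of the program are the operators $\partial_j^k/k!$, acting on the span of the partial derivatives.
They commute because derivatives do, and the program is correct by Taylor's formula.
The argument does not use homogeneity, so it also removes a factor of $(\deg f+1)^2$ from the earlier bound for a general polynomial $f$.
\end{abstract}

\section{Introduction}

How large must the matrices $A_{j,k}$ be, if they all commute and the following identity holds for a given polynomial $f$ and some vectors $\vu$ and $\vv$?
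\begin{equation}\label{eq:roabp}
  f(x_1,\ldots,x_n) = \trans{\vu} \cdot \Bigl(\sum_{k=0}^{d} A_{1,k}\, x_1^k\Bigr) \cdots \Bigl(\sum_{k=0}^{d} A_{n,k}\, x_n^k\Bigr) \cdot \vv
\end{equation}

Bhargava and Tengse~\cite{BT24} gave an upper bound in terms of the partial derivatives of $f$.
This note gives a short and elementary proof of their bound.
We begin with the setting in which the question arose.

\subsubsection*{Dimension of partial derivatives}

The \emph{Waring rank} of a form of degree $d$ is the least number of $d$-th powers of linear forms that add up to it.
All the derivatives of one such power lie in a space of dimension $d+1$.
Hence small Waring rank forces a small \emph{dimension of partial derivatives}, a measure that goes back to Nisan and Wigderson~\cite{NW97}.
The work~\cite{BT24} was motivated by the converse, which to our knowledge is still open (see also~\cite{BLMSSS26}).

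\begin{question}\label{q:waring}
If the partial derivatives of an $n$-variate form span a space of dimension $w$, must its Waring rank be at most $\mathrm{poly}(n,w)$?
\end{question}

\subsection{ROABPs and their variants}

An expression of the shape \eqref{eq:roabp}, with arbitrary $w\times w$ matrices, is a \emph{read-once oblivious algebraic branching program} (ROABP) of width $w$.
In general the least width depends on the order of the variables.
In a \emph{commutative} ROABP the matrices commute pairwise, so one program serves for all orders.
In a \emph{diagonal} ROABP the matrices are moreover diagonal.
Ramya and Tengse~\cite{RT22} studied how these subclasses relate to one another and to Question~\ref{q:waring}.

\subsection{Partial derivatives and ROABPs}

Saxena's duality trick~\cite{S08} turns a small Waring decomposition into a small diagonal ROABP.
If we only know that the partial derivatives span a space of dimension $w$, then Nisan's characterization of width~\cite{N91} gives an ROABP of width at most $w$ in each order, but does not relate the programs for different orders.
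The theorem of~\cite{BT24} supplies a single commutative program of that width, for homogeneous $f$.

Their proof, which is the only earlier one we know of, has three steps.
It first forms the \emph{apolar ideal} $f^{\perp}$, and uses a monomial order to write down the multiplication tables of the quotient ring.
It then determines the space of derivative operators that is dual to $f^{\perp}$.
Finally, it finds the output vector of the program through a correspondence between zero-dimensional ideals and such spaces, due to Marinari, M\"oller and Mora~\cite{MMM93} and M\"oller and Stetter~\cite{MS95}.

\subsection{Our contribution}

We write $\partial_{\ve}$ for the derivative with respect to the monomial $\vx^{\ve}$.

\begin{definition}[Dimension of partial derivatives]
For $f \in \C[x_1,\ldots,x_n]$, let $\partial^{<\infty}(f)$ be the span of $\{\partial_{\ve} f : \ve \in \N^n\}$.
This space contains $f$ itself, and we denote its dimension by $\DPD{f}$.
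\end{definition}

Let $\commRO{f}$ be the least width of a commutative ROABP for $f$.
We prove the following.

\begin{theorem}\label{thm:main}
Every polynomial $f \in \C[x_1,\ldots,x_n]$ satisfies $\commRO{f} \leq \DPD{f}$.
\end{theorem}

For homogeneous $f$ this is the main theorem of~\cite{BT24}.
For general $f$, the bound given there is $(\deg f+1)^2 \cdot \DPD{f}$.

Our proof neither uses nor reproves any of the three steps above.
It needs only that partial derivatives commute, and that the coefficients of a polynomial are its scaled derivatives at the origin.
The whole argument is in Section~\ref{sec:proof}, and it invokes no outside result.

\paragraph*{Set-multilinear polynomials.}
The same matrices also give the second theorem of~\cite{BT24}.

\begin{theorem}\label{thm:sm}
Every set-multilinear polynomial $f$ over $\C$ has a commutative set-multilinear ABP of width at most $\DPD{f}$.
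\end{theorem}

\paragraph*{Explicitness.}
The program can be written down from any basis of $\partial^{<\infty}(f)$, by differentiating the basis elements and taking their constant terms.
Section~\ref{sec:det} does this for the determinant.

\paragraph*{Origins of the ideas.}
The ingredients are classical, and what we add is the observation that they prove Theorem~\ref{thm:main} directly.
Taking the quotients of a power series as states, and the constant term as output, is the standard construction of a minimal weighted automaton~\cite{Sch61,Fli74}.
We apply that idea with derivatives in place of quotients.
The action of differentiation on a space of derivatives underlies Macaulay's inverse systems (see~\cite{Mou18}), and the theory of finite-dimensional translation-invariant spaces of functions~\cite{AK64}.
In complexity theory, Brand and Pratt~\cite{BP20} use this action to compute apolar inner products, and Bhardwaj et al.~\cite{BLMSSS26} use it in a Wronskian argument for hitting sets.
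The truncated exponentials in our program appear in both~\cite{S08} and~\cite{BT24}, and the program itself is that of~\cite{BT24} in different coordinates (Remark~\ref{rem:apolar}).

\section{Preliminaries}

The field is $\C$, except in Remark~\ref{rem:fields}.

\paragraph*{Notation}
\begin{itemize}
  \item We abbreviate $\partial/\partial x_j$ to $\partial_j$.
  \item For $\ve \in \N^n$, we put $\vx^{\ve} = x_1^{e_1}\cdots x_n^{e_n}$, $\ \ve! = e_1!\cdots e_n!$ and $\partial_{\ve} = \partial_1^{e_1}\cdots\partial_n^{e_n}$.
\end{itemize}

\subsection{Formal definitions}

\begin{definition}[Commutative ROABP]
Let $f$ have degree at most $d$ in each variable.
A \emph{commutative ROABP of width $w$} for $f$ consists of vectors $\vu,\vv \in \C^w$ and pairwise commuting matrices $A_{j,k} \in \C^{w\times w}$, for $1 \le j \le n$ and $0 \le k \le d$, such that \eqref{eq:roabp} holds.
The zero polynomial has width $0$.
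\end{definition}

\begin{definition}[Commutative set-multilinear ABP]
Let the variables be split into blocks $\vx_j = \{x_{j,1},x_{j,2},\ldots\}$, for $1 \le j \le r$.
A polynomial $f$ is \emph{set-multilinear} if all its monomials have the form $x_{1,k_1}\cdots x_{r,k_r}$.
A \emph{commutative set-multilinear ABP of width $w$} for $f$ consists of vectors $\vu,\vv \in \C^w$ and pairwise commuting matrices $A_{j,k} \in \C^{w\times w}$ such that
\begin{equation}\label{eq:smabp}
  f = \trans{\vu} \cdot \Bigl(\sum_{k} A_{1,k}\, x_{1,k}\Bigr) \cdots \Bigl(\sum_{k} A_{r,k}\, x_{r,k}\Bigr) \cdot \vv .
\end{equation}
\end{definition}

\section{Constructing commutative ROABPs from Taylor's formula}\label{sec:proof}

\begin{observation}[Taylor's formula]\label{obs:taylor}
The coefficient of $\vx^{\ve}$ in a polynomial $f$ is $(\partial_{\ve} f)(\vzero)/\ve!$.
\end{observation}
\begin{proof}
The constant term of $\partial_{\ve}\,\vx^{\va}$ is $\ve!$ if $\va=\ve$, and is $0$ otherwise.
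\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $f$ have degree at most $d$ in each variable, and fix a basis of $V=\partial^{<\infty}(f)$.
Each $\partial_j$ maps $V$ into itself, and we let $D_j$ be its matrix.
Let $\vv$ be the coordinate vector of $f \in V$, and let $\trans{\vu}$ be the row vector of the linear functional $g \mapsto g(\vzero)$ on $V$.
Set
\[
  A_{j,k} := D_j^k / k! \qquad (1 \le j \le n,\ \ 0 \le k \le d).
\]
These matrices have $\DPD{f}$ rows and columns, and they commute because the $\partial_j$ do.
For each $\ve \in \{0,\ldots,d\}^n$, the coefficient of $\vx^{\ve}$ on the right side of \eqref{eq:roabp} is
\[
  \frac{\trans{\vu}\, D_1^{e_1}\cdots D_n^{e_n}\, \vv}{\ve!} \;=\; \frac{(\partial_{\ve} f)(\vzero)}{\ve!}.
\]
By Observation~\ref{obs:taylor}, this is its coefficient in $f$.
No other monomial occurs on either side, so \eqref{eq:roabp} holds.
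\end{proof}

The remarks below are not needed for the proof.

\begin{remark}[Relation to the earlier proof]\label{rem:apolar}
The map $h(\vt) \mapsto h(\partial_1,\ldots,\partial_n)f$ from $\C[\vt]$ onto $V$ has kernel $f^{\perp}$, by the definition of the apolar ideal.
It turns multiplication by $t_j$ into $\partial_j$.
So the $D_j$ are the multiplication tables of~\cite{BT24}, up to a change of basis and a transpose.
The saving comes from working in $V$ rather than in $\C[\vt]/f^{\perp}$.
In $V$ the dimension is right by definition, and the output functional, which~\cite{BT24} extract from the theorem of~\cite{MMM93,MS95}, is the constant term.
\end{remark}

\begin{remark}[Tightness]
The bound is attained by $f=(x_1+x_2)^d$, for which $\DPD{f}=d+1$.
Indeed, an ROABP of width $w$ writes $f$ as $\sum_{i=1}^{w} g_i(x_1)h_i(x_2)$, so the matrix of the coefficients of $x_1^a x_2^b$ in $f$, for $0\le a,b\le d$, has rank at most $w$.
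This matrix is anti-diagonal with entries $\binom{d}{a}\neq 0$, and hence $w \geq d+1$.
\end{remark}

\begin{remark}[Other fields]\label{rem:fields}
Over an arbitrary field, replace $\partial_j^k/k!$ by the Hasse derivative $H_{j,k}\colon \vx^{\va} \mapsto \binom{a_j}{k}\,\vx^{\va}/x_j^k$, and let $V$ be the span of all the polynomials $H_{1,e_1}\cdots H_{n,e_n}f$.
Operators in different variables commute, and $H_{j,k}H_{j,\ell}=\binom{k+\ell}{k}H_{j,k+\ell}$.
So all the $H_{j,k}$ commute and preserve $V$.
The constant term of $H_{1,e_1}\cdots H_{n,e_n}f$ is the coefficient of $\vx^{\ve}$ in $f$.
Taking $A_{j,k}$ to be the matrix of $H_{j,k}$ on $V$, the same proof gives $\commRO{f}\le\dim V$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:sm}}

\begin{proof}
Take $V$, $\vu$ and $\vv$ as in the proof of Theorem~\ref{thm:main}, and let $A_{j,k}$ be the matrix of $\partial/\partial x_{j,k}$ on $V$.
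These matrices commute.
Both sides of \eqref{eq:smabp} are set-multilinear, and the coefficient of $x_{1,k_1}\cdots x_{r,k_r}$ on the right is
\[
  \trans{\vu}\,A_{1,k_1}\cdots A_{r,k_r}\,\vv \;=\; \frac{\partial^r f}{\partial x_{1,k_1}\cdots\partial x_{r,k_r}}(\vzero).
\]
By Observation~\ref{obs:taylor}, this is its coefficient in $f$.
\end{proof}

\section{The Determinant}\label{sec:det}

As an illustration, we recover the program of width $\binom{2n}{n}$ for the determinant $\Det_n$ of the matrix $X=(x_{i,j})$.
In~\cite{BT24} this required the generators of $\Det_n^{\perp}$ and a normal set for that ideal.
Here we only need cofactor expansion, which Brand and Pratt~\cite{BP20} also use to differentiate within the span of the minors.

For $S,T\subseteq\{1,\ldots,n\}$ with $|S|=|T|$, let $m_{S,T}$ be the minor of $X$ with rows $S$ and columns $T$, and let $m_{\emptyset,\emptyset}=1$.
Then
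\begin{equation}\label{eq:cofactor}
  \frac{\partial\, m_{S,T}}{\partial x_{i,j}} =
  \begin{cases}
    (-1)^{|\{s\in S\,:\,s<i\}|+|\{t\in T\,:\,t<j\}|}\; m_{S\setminus\{i\},\,T\setminus\{j\}} & \text{if } i\in S \text{ and } j\in T,\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}
So the nonzero derivatives of $\Det_n$ are the minors, up to sign.
Distinct minors share no monomial, and therefore they form a basis of $\partial^{<\infty}(\Det_n)$, of size $\sum_k\binom{n}{k}^2=\binom{2n}{n}$.

Formula \eqref{eq:cofactor} lists the columns of the matrix $D_{i,j}$ of $\partial/\partial x_{i,j}$ in this basis.
The vectors $\vu$ and $\vv$ are the unit vectors indexed by the empty minor and the full minor, respectively.
The two proofs in Section~\ref{sec:proof} now give
\[
  \Det_n \;=\; \trans{\vu}\cdot\prod_{i,j}\bigl(I+D_{i,j}\,x_{i,j}\bigr)\cdot\vv
         \;=\; \trans{\vu}\cdot\prod_{i}\Bigl(\sum_{j}D_{i,j}\,x_{i,j}\Bigr)\cdot\vv .
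\]

For $n=2$, order the basis as $1,\,x_{1,1},\,x_{1,2},\,x_{2,1},\,x_{2,2},\,\Det_2$, and write $E_{a,b}$ for the $6\times 6$ matrix units.
Then
\[
  D_{1,1}=E_{1,2}+E_{5,6},\quad D_{1,2}=E_{1,3}-E_{4,6},\quad
  D_{2,1}=E_{1,4}-E_{3,6},\quad D_{2,2}=E_{1,5}+E_{2,6}.
\]
The only nonzero products of two of these are $D_{1,1}D_{2,2}=D_{2,2}D_{1,1}=E_{1,6}$ and $D_{1,2}D_{2,1}=D_{2,1}D_{1,2}=-E_{1,6}$.
Thus the $(1,6)$ entry of either matrix product is $x_{1,1}x_{2,2}-x_{1,2}x_{2,1}$.

\section{Discussion}

Taylor's formula, read inside the space of partial derivatives, is already a commutative ROABP.
The argument does not settle Question~\ref{q:waring}.
By the duality trick, a positive answer would give small \emph{diagonal} ROABPs for all forms with few independent derivatives.
The matrices $D_j$ lower degrees and are therefore nilpotent, so no change of basis makes a nonzero $D_j$ diagonal.
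Whether some other diagonal program of width $\mathrm{poly}(n,\DPD{f})$ always exists is a natural next question.

\begin{thebibliography}{BLM$^{+}$26}

\bibitem[AK64]{AK64}
P.~M. Anselone and J.~Korevaar.
Translation invariant subspaces of finite dimension.
\emph{Proceedings of the AMS}, 15, 1964.

\bibitem[BLM$^{+}$26]{BLMSSS26}
S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri and A.~K. Sinhababu.
Hitting sets from derivations: Waring rank and noncommutative ABPs.
arXiv:2609.34436, 2026.

\bibitem[BP20]{BP20}
C.~Brand and K.~Pratt.
An algorithmic method of partial derivatives.
arXiv:2005.05143, 2020.

\bibitem[BT24]{BT24}
V.~Bhargava and A.~Tengse.
Explicit commutative ROABPs from partial derivatives.
In \emph{FSTTCS 2024}, LIPIcs 323, 10:1--10:15. arXiv:2407.10143.

\bibitem[Fli74]{Fli74}
M.~Fliess.
Matrices de Hankel.
\emph{Journal de Math\'ematiques Pures et Appliqu\'ees}, 53, 1974.

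\bibitem[MMM93]{MMM93}
M.~G. Marinari, H.~M. M\"oller and T.~Mora.
Gr\"obner bases of ideals defined by functionals with an application to ideals of projective points.
\emph{Applicable Algebra in Engineering, Communication and Computing}, 4, 1993.

\bibitem[Mou18]{Mou18}
B.~Mourrain.
Polynomial-exponential decomposition from moments.
\emph{Foundations of Computational Mathematics}, 18, 2018. arXiv:1609.05720.

\bibitem[MS95]{MS95}
H.~M. M\"oller and H.~J. Stetter.
Multivariate polynomial equations with multiple zeros solved by matrix eigenproblems.
\emph{Numerische Mathematik}, 70, 1995.

\bibitem[Nis91]{N91}
N.~Nisan.
Lower bounds for non-commutative computation.
In \emph{STOC 1991}.

\bibitem[NW97]{NW97}
N.~Nisan and A.~Wigderson.
Lower bounds on arithmetic circuits via partial derivatives.
\emph{Computational Complexity}, 6, 1997.

\bibitem[RT22]{RT22}
C.~Ramya and A.~Tengse.
On finer separations between subclasses of read-once oblivious ABPs.
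arXiv:2201.06432, 2022.

\bibitem[Sax08]{S08}
N.~Saxena.
Diagonal circuit identity testing and lower bounds.
In \emph{ICALP 2008}.

\bibitem[Sch61]{Sch61}
M.~P. Sch\"utzenberger.
On the definition of a family of automata.
\emph{Information and Control}, 4, 1961.

\end{thebibliography}

\end{document}
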